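\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\def\a{\alpha}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\T{\mathbf T}
\def\A{\mathcal A}
\def\s{\mathcal S}
\def\G{\mathsf G}
\def\carre{\hfill$\Box$}
\newenvironment{enonce}[1]{\par\medskip\noindent{\scshape #1.}\ \slshape}{\par\medskip}

\begin{document}
\title[Time changes over Aubry-Mather sets]{Rigidity and weak mixing of time
changes over arbitrary Aubry-Mather sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayad showed that the flow on the lamination over a hyperbolic Aubry-Mather
set with one orbit of gaps is rigid under time change, and that two orbits of
gaps in general position allow weak mixing. We give necessary and sufficient
conditions for both conclusions, valid for every Aubry-Mather Cantor set and
every irrational rotation number. If $h$ is the semi-conjugacy to the rotation,
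normalized to vanish on a gap, topological rigidity holds exactly when
$\sum a_{n+1}\int\|q_nh\|<\infty$. A second explicit criterion separates
discrete spectrum from generic weak mixing.

The number of orbits of gaps does not decide the question. For every irrational
rotation number we construct a $C^\infty$ Hamiltonian with a minimizing Cantor
set that has one orbit of gaps and whose generic time change is weak mixing.
In a second example all time changes have discrete spectrum, while the generic
one is topologically weak mixing.
\end{abstract}
\maketitle

\section{Introduction.}

When an invariant torus of a Hamiltonian system with two degrees of freedom
breaks down, it leaves a lamination over an Aubry-Mather Cantor set. The flow on
the lamination is a constant time suspension, measurably isomorphic to a linear
flow. Does this structure survive a smooth change of speed?

Fayad \cite{F} answered in two cases. Call an orbit of gaps a {\sl hole}, and
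let $q_n$ be the denominators of the rotation number $\a$. If the set is
hyperbolic and has one hole, every $C^1$ time change is $C^0$ conjugate to a
constant time suspension. If it has two holes at a distance $\beta$ with
$\|q_n\beta\|\not\to0$, some $C^\infty$ time changes close to $1$ are weak mixing.

We treat all Aubry-Mather Cantor sets, with no assumption on hyperbolicity, on
the holes, on the Lebesgue measure of the set, or on $\a$. The answer depends
on how the semi-conjugacy distributes length on the circle. Theorem \ref{top}
characterizes topological rigidity and Theorem \ref{meas} characterizes the
occurrence of weak mixing. For $\a$ of constant type, the two thresholds are the
membership of a single sequence in $\ell^1$ and in $\ell^2$
(Corollary \ref{cor}). Theorem \ref{ex} shows that both thresholds are crossed
by sets with one hole, for every $\a$, and for $C^\infty$ Hamiltonians. So
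Fayad's rigidity theorem is false without hyperbolicity, even for Diophantine $\a$.

\medskip\noindent{\sc Remark 1.}
The problem reduces to special flows over a rotation. For step ceiling
functions, Guenais and Parreau \cite{GP} solved the eigenvalue equation with two
jumps in any position, and with more jumps under a condition on their sizes.
Corollary \ref{cor}(a) is close to their work. See also \cite{CM,FLL} for step
functions, \cite{K} for bounded variation with a nonzero sum of jumps, and
\cite{FW} for smooth ceilings with regularly decaying Fourier coefficients.
The ceilings that arise here have a dense set of jumps with no prescribed decay,
and possibly a singular continuous part. The main work is to decide when they are
coboundaries. The passage from there to generic weak mixing (\S\ref{soft}) is
soft, and we claim no novelty for it. Riesz products are used in \S\ref{ptop}
in the spirit of Hal\'asz \cite{Ha}.

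\medskip\noindent{\sc Remark 2.}
Wang \cite{W1,W2} recently constructed $C^\infty$ twist maps with
non-hyperbolic Aubry-Mather sets, with two orbits of gaps and for special
rotation numbers. Like Herman \cite{He} and Wang, we recover the potential from
a circle map through the formula $V'=f_0+f_0^{-1}-2\,\mathrm{Id}$. The Jacobi
equation for gap lengths and the modification of the potential inside gaps
also appear in \cite{W2}. Our induction on nearly critical arcs is akin to
Young's construction of cocycles \cite{Y}. The potentials we obtain can be taken
$C^2$ small. We do not claim that they are $C^\infty$ small, and we do not treat
the analytic category.

\section{The setting.}

\subsection{}
Consider a $C^\infty$ Hamiltonian
\begin{equation}\label{ham}
u+r^2/2+H(\theta,r,s),\qquad (\theta,r,s,u)\in(\T\times\R)^2,
\end{equation}
with flow $X^t$ on an energy level. Suppose that the return map $f$ to $s=0$
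is a twist map. Let $\A$ be an {\sl Aubry-Mather set}, by which we mean a minimal
$f$-ordered Cantor set with irrational rotation number $\a$. Let $\mu$ be its
invariant probability and $\s$ the lamination over it.

The set $\A$ lies on a Lipschitz graph, and we identify it with its projection
to $\T$. There is a continuous monotone map $h:\T\to\T$ of degree one, constant
on each gap, with $h\circ f=R_\a\circ h$ on $\A$. It is an isomorphism of
$(\A,f,\mu)$ with the rotation. We fix a gap $I_0$, normalize $h(I_0)=0$, and put
$$\nu=h_*(d\theta).$$
The atoms of $\nu$ are the lengths of the gaps. Its continuous part has
mass equal to the length of $\A$.

\subsection{\sl Reparametrizations.}
For $1\le\kappa\le\infty$, a $C^\kappa$ {\sl time change} is a positive
$C^\kappa$ function $\phi$ on a fixed compact smooth neighborhood of $\s$, by
which we multiply the vector field. {\sl Generic} refers to a residual set in
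the $C^\kappa$ topology. The new flow on $\s$ is the special flow over $f$ under
$$\psi=\int_0^1(1/\phi)\circ X^t\,dt .$$
We call a function $\psi$ {\sl continuously} (resp.\ {\sl measurably})
{\sl trivial} if $\psi-\int\psi\,d\mu=g\circ f-g$ on $\A$ with $g$ continuous
(resp.\ measurable). The flow is then $C^0$ conjugate to a constant time
suspension (resp.\ isomorphic to a linear flow on $\T^2$).

Write $e(x)=e^{2\pi ix}$. The flow is {\sl weak mixing} (resp.\
{\sl topologically weak mixing}) if and only if, for every $\lambda\neq0$, the
equation $e(\lambda\psi)=w\circ f/w$ has no measurable (resp.\ continuous)
solution with $|w|=1$.

\subsection{\sl The distribution of length.}
Take $0<\a<1$, with partial quotients $a_n$ and convergents $p_n/q_n$, where
$q_{-1}=p_0=0$ and $q_0=p_{-1}=1$. The number $\a_n=q_n\a-p_n$ has the sign of
$(-1)^n$. For $n\ge0$,
$$\frac1{2q_{n+1}}<|\a_n|<\frac1{q_{n+1}},\qquad
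a_{n+1}\le\lambda_n:=\frac1{q_n|\a_n|}\le3a_{n+1},\qquad q_{n+2}\ge2q_n .$$
Let $t_n(\beta)\in[-\frac12,\frac12)$ be the representative of $q_n\beta$
modulo $1$, so that $|t_n(\beta)|=\|q_n\beta\|$. Define
\begin{gather*}
D_n=\int|t_n|\,d\nu=\int_\T\|q_nh(\theta)\|\,d\theta,\\
A_n(y)=a_{n+1}\int(|t_n|-y)_+\,d\nu,\qquad
w_n=\int_0^{1/2}\min(1,A_n(y))^2\,dy .
\end{gather*}
A $C^1$ function $\psi$ on the section restricts to a Lipschitz function of
$\theta\in\A$. Extend it affinely to the gaps and put
$$c_n(\psi)=a_{n+1}\int_\T t_n(h(\theta))\,\psi'(\theta)\,d\theta .$$

\subsection{\sl Classical tools.}
We write $S_N$ for Birkhoff sums, and use the following results.
\begin{itemize}
\item (Denjoy--Koksma) If $\int\varphi=0$, then
$|S_{q_n}\varphi|\le\operatorname{Var}\varphi$ over $R_\a$.
\item (Gottschalk--Hedlund) Over a minimal homeomorphism, a continuous
function is a continuous coboundary if its Birkhoff sums are bounded at one point.
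\item (Moore--Schmidt \cite{MS}) Over an ergodic automorphism, if $e(b\psi)$ is
multiplicatively cohomologous to a constant for all $b\in\R$, then $\psi$ is
cohomologous to a constant.
\item (John--Str\"omberg \cite{S}) There is $\epsilon_0>0$ with the following
property. Let $g$ be measurable on $\T$ and $M<\infty$. If on every arc $I$ the
function $g$ is within $M$ of a constant outside a set of measure
$\epsilon_0|I|$, then $g\in BMO\subset L^2$.
\item (Erd\H os--R\'enyi) If pairwise independent events have a divergent sum
of probabilities, then almost surely infinitely many of them occur.
\end{itemize}

\section{The results.}

In the first three statements $\A$ is any Aubry-Mather set and
$1\le\kappa\le\infty$.

\subsection{}\label{top}
We begin with topological rigidity.

\begin{enonce}{Theorem}
If $\sum a_{n+1}D_n<\infty$, every $C^1$ time change is $C^0$ conjugate on $\s$
to a constant time suspension. If $\sum a_{n+1}D_n=\infty$, the generic
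$C^\kappa$ time change is topologically weak mixing on $\s$.
\end{enonce}

The proof shows that convergence forces $\A$ to have one hole and zero length.
For such a set, with gaps $I_k=h^{-1}(k\a)$ of lengths $\ell_k$,
\begin{equation}\label{norm}
\sum_na_{n+1}D_n=\sum_k\ell_k|k|_1,\qquad\text{where}\quad
|k|_p=\Big(\sum_n\big(a_{n+1}\|q_nk\a\|\big)^p\Big)^{1/p}.
\end{equation}
Since $a_{n+1}\|q_nk\a\|\le|k|/q_n$, we have $|k|_1\le C|k|$. Hyperbolic sets
have zero length and geometrically decreasing gaps \cite[\S2.7]{F}, so Fayad's
rigidity theorem is a special case. For $\a$ of constant type, the much weaker
decay $\sum\ell_k\log(2+|k|)<\infty$ is enough.

\subsection{}\label{meas}
The measurable problem has a different threshold.

\begin{enonce}{Theorem}
{\rm(a)} If $\sum w_n=\infty$, some $C^\infty$ function is not measurably trivial.

\noindent{\rm(b)} If $\sum w_n<\infty$, a $C^1$ function $\psi$ is measurably
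trivial if and only if $\sum c_n(\psi)^2<\infty$.

\noindent Consequently, if $\sum w_n<\infty$ and $\sum c_n(\psi)^2<\infty$ for
all $C^\kappa$ functions $\psi$, every $C^\kappa$ time change is isomorphic to a
linear flow on $\T^2$. In all other cases the generic $C^\kappa$ time change is
weak mixing.
\end{enonce}

For $\kappa=1$ the condition on the $c_n$ can be stated in terms of $\nu$ alone.
By Banach--Steinhaus, it says that $\int|\sum x_na_{n+1}t_n|\,d\nu$ is bounded
over finite sequences with $\sum x_n^2\le1$. Indeed $\psi'$ can be any continuous
function outside $I_0$, and $t_n\circ h=0$ on $I_0$.

\subsection{}\label{cor}
The criteria simplify in the following cases.

\begin{enonce}{Corollary}
{\rm(a)} If $\A$ has at least two holes, in any position, or if
$\sum D_n^2=\infty$, the generic $C^\kappa$ time change is weak mixing.

\noindent{\rm(b)} If $\sum(a_{n+1}D_n)^2<\infty$, every $C^1$ time change is
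isomorphic to a linear flow.

\noindent{\rm(c)} For $\a$ of constant type, topological rigidity holds if and
only if $\sum D_n<\infty$, and weak mixing time changes exist if and only if
$\sum D_n^2=\infty$.
\end{enonce}

\subsection{}\label{ex}
Both kinds of non-rigidity occur with a single hole.

\begin{enonce}{Theorem}
Let $\a$ be irrational. For each of the two properties below, there is a
$C^\infty$ Hamiltonian \eqref{ham} with an action minimizing Aubry-Mather set of
rotation number $\a$, with one hole and zero length, that has this property.

\noindent{\rm(i)} The generic $C^\infty$ time change is weak mixing.

\noindent{\rm(ii)} Every $C^1$ time change is isomorphic to a linear flow, but
the generic $C^\infty$ time change is topologically weak mixing.

\noindent The return map is
$(\theta,r)\mapsto(\theta+r+V'(\theta),r+V'(\theta))$, and $V$ can be taken
arbitrarily small in the $C^2$ topology.
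\end{enonce}

\section{Proofs.}

The constants implied by $\lesssim$ and $O(\cdot)$ may depend on the set and
on the function under study. They never depend on the indices.

\subsection{\sl Reduction to a cohomological equation.}\label{soft}
Put $\omega=1/\phi$. The map $\omega\mapsto\psi$ is linear and preserves
constants. Every $C^\kappa$ function $\psi$ on the section is attained on $\A$:
take $\omega=\chi(s)\,\psi\circ X^{-s}$ near $\s$, where $\chi$ is a bump
function on $(0,1)$ with integral $1$.

\begin{enonce}{Proposition}
If some $C^\kappa$ function is not continuously (resp.\ measurably) trivial, the
generic $C^\kappa$ time change is topologically weak mixing (resp.\ weak mixing).
\end{enonce}

\noindent{\sl Proof.}
Let $B$ be the space of those $\omega$ for which $\psi$ is a continuous
coboundary. It is an $F_\sigma$ by Gottschalk--Hedlund, and in the first case it
has codimension at least $2$. A continuous map from a Cantor set to the circle
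has a continuous logarithm. So a continuous eigenfunction makes
$\lambda\psi-N$ a continuous coboundary, for some $\lambda\ne0$ and some $N$ in
the countable set $C(\A,\Z)$. For each $N$, the corresponding $\omega$ lie in a
subspace $B+\R\omega_N$. This is a proper $F_\sigma$ subspace, so it is meagre.

For the second case, let $\mathcal N\subset C(\A)$ be the set of $\psi$ for which
$e(\psi)$ is a measurable coboundary. This means that the unitary operator
$w\mapsto e(\psi)\,w\circ f$ has a nonzero fixed vector. Equivalently, for some
$w$ in a countable dense subset of $L^2$ and some $k$, all ergodic averages of
$w$ have norm at least $1/k$. Hence $\mathcal N$ is an $F_\sigma$, and weak mixing
is a $G_\delta$ condition. The nontrivial $\omega$ are dense. It is therefore
enough to show that, for nontrivial $\psi$, the flow under $\psi+c$ is weak
mixing for almost every $c>0$.

Let $E=\{(a,b):a+b\psi\in\mathcal N\}$. Its projection to the $b$ axis is a
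$\sigma$-compact subgroup, which is proper by Moore--Schmidt and hence null.
Cover $E$ by countably many pieces, on each of which $a$ varies by less than
$\frac14$ and the transfer functions are $\frac14$-close in $L^1$. If $(a,b)$ is
the difference of two points of a piece, then
$\|e(Na+bS_N\psi)-1\|_1\le\frac12$ for all $N$. If $a\neq0$, choose $N$ with
$\frac14\le N|a|\le\frac12$. Then
$\sqrt2\le\frac12+2\pi N|b|\,\|\psi\|_\infty$, so $|a|\lesssim|b|$.
Each piece is thus a Lipschitz graph over a null set, and the ratios $a/b$ form
a null set. An eigenvalue $\lambda\ne0$ of the flow under $\psi+c$ gives
$(\lambda c,\lambda)\in E$, so $c$ is one of these ratios. \carre

\subsection{\sl Reduction to the rotation.}\label{red}
Write $\psi-\int\psi\,d\mu=\varphi\circ h$ almost everywhere on $\A$. The
function $\varphi$ has bounded variation and mean zero. Its derivative is
$m=h_*(\psi'd\theta)$, and $|m|\lesssim\nu$. With $\rho(x)=\{x\}-\frac12$,
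\begin{equation}\label{phi}
\varphi(x)=-\int\big(\rho(x-\beta)-\rho(x)\big)\,dm(\beta).
\end{equation}
We call {\sl test function} a $C^\infty$ function of $\theta\in\T$ whose
derivative is $1$ outside $I_0$. For it, $m=\nu-\delta_0$.

It is convenient to work on the torus $Y=\R^2/(\Z(1,0)+\Z(\a,-1))$, with
coordinates $(x,u)$ and fundamental domain $\T\times(-1,0]$. Its characters are
$e(\xi_1x+\xi_2u)$, for $\xi$ in the lattice $\Gamma=\{(q,q\a-p):p,q\in\Z\}$.
Put $v_n=(q_n,\a_n)$ and $Y_n=q_nx+\a_nu\in\T$. Two consecutive $v_n$ form a
basis of $\Gamma$, and no two are proportional. Hence the $Y_n$ are uniformly
distributed and {\sl pairwise independent}.

For $s>0$, the function
$\Phi_s(x,u)=\sum_{i\in\Z\cap[u,u+s)}\varphi(x+i\a)$ has Fourier coefficients
\begin{equation}\label{gam}
\widehat\Phi_s(\xi)=\gamma(\xi)\,(e(s\xi_2)-1),\qquad
\gamma(\xi)=\frac{\widehat\varphi(\xi_1)}{2\pi i\xi_2}
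=-\frac{\widehat m(\xi_1)}{4\pi^2\xi_1\xi_2},
\end{equation}
where $\gamma(\xi)=0$ if $\xi_1=0$. If $\varphi=g\circ R_\a-g$, then
$G(x,u)=g(x+\lceil u\rceil\a)$ is a function on $Y$ that satisfies
\begin{equation}\label{G}
G(x,u+s)-G(x,u)=\Phi_s(x,u).
\end{equation}

\subsection{\sl Digits.}
For $\beta\in\T$ and $n\ge0$, the numbers $b_n=a_{n+1}t_n+t_{n-1}-t_{n+1}$ are
integers. They are the digits of a signed Ostrowski expansion. Put $\tau_n=|t_n|$
if $a_{n+1}|t_n|\ge\frac13$, and $\tau_n=0$ otherwise (with $\tau_{-1}=0$).

\begin{enonce}{Lemma}
We have $\beta=\sum(-1)^nb_n\a_n$ modulo $1$, and
\begin{equation}\label{dig}
a_{n+1}|t_n|\lesssim a_{n+1}\tau_n+\sum_r2^{-|n-r|/2}\tau_r .
\end{equation}
\end{enonce}

\noindent{\sl Proof.}
The Wronskians $(-1)^n(q_{n+1}t_n-q_nt_{n+1})$ and
$(-1)^n(\a_{n+1}t_n-\a_nt_{n+1})$ have increments $(-1)^nq_nb_n$ and
$(-1)^n\a_nb_n$. The first vanishes at $n=-1$ and the second tends to $0$.
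Solving for $t_n$ gives
$$t_n=\a_n\sum_{r\le n}(-1)^rq_rb_r+q_n\sum_{r>n}(-1)^r\a_rb_r .$$
The case $n=0$ is the first claim. For $i<j$ we have
$a_{i+1}a_{j+1}q_i|\a_j|\le q_{i+1}/q_j\lesssim2^{-(j-i)/2}$, whence
$$a_{n+1}|t_n|\lesssim|b_n|+\sum_{r\ne n}2^{-|n-r|/2}|b_r|/a_{r+1}.$$
If $b_r\neq0$, one of the three terms that define it has modulus at least
$|b_r|/3\ge\frac13$. Thus $|b_r|\le3(a_{r+1}\tau_r+\tau_{r-1}+\tau_{r+1})$,
and \eqref{dig} follows. \carre

\subsection{\sl Proof of Theorem \ref{top}.}\label{ptop}
Put $U_n=a_{n+1}D_n$, and suppose first that $\sum U_n<\infty$. Then
$\int\sum|b_n|\,d\nu<\infty$. So $\nu$-almost every $\beta$ equals
$k(\beta)\a$, where $k(\beta)=\sum(-1)^nb_nq_n$ is a finite sum. By
Denjoy--Koksma, $|S_{-k(\beta)}\rho|\le2\sum|b_n|$. By \eqref{phi}, $\varphi$ is
the coboundary of the bounded function $-\int S_{-k(\beta)}\rho\,dm(\beta)$.
Gottschalk--Hedlund shows that $\psi$ is continuously trivial.

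By \S\ref{soft}, it remains to prove the following.

\begin{enonce}{Proposition}
If the test function has a bounded transfer function $g$, then $\sum U_n<\infty$.
\end{enonce}

\noindent{\sl Proof.}
Fix a large even integer $L$. Until the last paragraph, the implied constants do
not depend on $L$. Let $S$ be the intersection of $[0,N]$ with a residue class
modulo $L$, and let
$$P=\prod_{n\in S}K_n(Y_n)\ge0,\qquad
K_n(y)=\sum_{|j|\le a_{n+1}}\Big(1-\frac{|j|}{a_{n+1}+1}\Big)e(jy).$$
Consider a frequency $\xi=\sum j_nv_n$ of the expanded product, whose first and
last nonzero entries are $j_r$ and $j_s$. Since $a_{n+1}q_n\le q_{n+1}$ and
$a_{n+1}|\a_n|\le|\a_{n-1}|$, for large $L$ we have
\begin{equation}\label{dom}
|\xi_1-j_sq_s|\le q_s/4,\qquad|\xi_2-j_r\a_r|\le|\a_r|/4 .
\end{equation}
In particular $\int P=1$. By \eqref{gam} and \eqref{G},
$\widehat G(\xi)=\gamma(\xi)$ for $\xi\ne0$. Integrating $G$ against $P-1$ gives
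\begin{equation}\label{riesz}
\bigg|\sum_{(j_n)\ne0}\ \prod_{n\in S}\widehat K_n(j_n)
\int\frac{1-e(\xi_1\beta)}{\xi_1\xi_2}\,d\nu(\beta)\bigg|\le8\pi^2\|g\|_\infty .
\end{equation}

The terms with $r=s=n$ add up to
$$\frac1{q_n\a_n}\int\sum_{j\neq0}\widehat K_n(j)\,
\frac{1-\cos2\pi jt_n}{j^2}\,d\nu .$$
This has the sign of $(-1)^n$, which is constant on $S$. Each $j$ with
$1\le j\le\min(\frac{a_{n+1}+1}2,\frac1{2|t_n|})$ contributes at least $4t_n^2$
to the integrand. So the modulus is $\gtrsim a_{n+1}\int\tau_n\,d\nu$.

Now fix $r<s$ and the entries between them, and write $\xi=jv_r+\eta+kv_s$. Let
$U_{r,s}$ be the sum of the $U_n$ with $n\in S\cap[r,s]$. We claim that
\begin{equation}\label{cross}
\bigg|\sum_{j,k\ne0}\widehat K_r(j)\widehat K_s(k)
\int\frac{1-e(\xi_1\beta)}{\xi_1\xi_2}\,d\nu\bigg|
\lesssim\frac{U_{r,s}}{q_s|\a_r|}.
\end{equation}
Put $\xi_1'=\eta_1+kq_s$ and $\xi_2'=j\a_r+\eta_2$. We have
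$|\xi_1-\xi_1'|\le|j|q_s/a_{r+1}$ and $|\xi_2-\xi_2'|\le|k\a_r|/a_{s+1}$. So by
\eqref{dom},
$$\Big|\frac1{\xi_1\xi_2}-\frac1{\xi_1'\xi_2'}\Big|\lesssim
\frac1{q_s|\a_r|}\Big(\frac1{a_{r+1}k^2}+\frac1{a_{s+1}j^2}\Big).$$
The bracket has a bounded sum over $|j|\le a_{r+1}$, $|k|\le a_{s+1}$, and
$\int|1-e(\xi_1\beta)|\,d\nu\lesssim U_{r,s}$. We may therefore replace the
denominator in \eqref{cross} by $\xi_1'\xi_2'$. The sum then factors as
$$\frac1{q_s\a_r}\int\big(B_r(0)B_s(0)-e(\eta_1\beta)B_r(t_r)B_s(t_s)\big)d\nu,
\quad B_n(y)=\sum_{j\ne0}\frac{\widehat K_n(j)e(jy)}{j+\epsilon_n},$$
with $|\epsilon_r|,|\epsilon_s|\le\frac14$. Up to $O(1)$, $B_n$ is a Fej\'er mean
of the bounded function $\sum e(jy)/j$. So $|B_n|\lesssim1$, and clearly
$|B_n'|\lesssim a_{n+1}$. This proves \eqref{cross}.

Let $s-r=dL$. The entries between $r$ and $s$ have total weight
$\prod(a_{n+1}+1)$, where $n$ runs over $S\cap(r,s)$. On the other hand
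$q_s\ge2^{(L/2-1)d}q_{r+1}\prod a_{n+1}$. So the terms with $r<s$ contribute
$$\lesssim\sum_{r<s}2^{-(L/2-2)d}\,U_{r,s}\lesssim2^{-L/2}\sum_{n\in S}U_n .$$

Finally, sum \eqref{riesz} over the $L$ residue classes and use \eqref{dig}:
$$\sum_{n\le N}U_n\lesssim1+\sum_{n\le N}a_{n+1}\int\tau_n\,d\nu
\lesssim1+L\|g\|_\infty+2^{-L/2}\sum_{n\le N}U_n .$$
For $L$ large the last term is absorbed on the left, uniformly in $N$. \carre

\subsection{\sl Proof of Theorem \ref{meas}: necessity.}\label{nec}
Define
$$Z_n(y)=\sum_{j\ne0}\gamma(jv_n)e(jy),\qquad z_n(x)=Z_n(q_nx).$$
By \eqref{gam}, $z_n'(x)=\a_n^{-1}\sum_{i<q_n}\varphi(x+i/q_n)$. Hence
$|Z_n'|\lesssim\lambda_n$, which gives
\begin{equation}\label{lip}
|z_n(x)-z_n(x')|\lesssim q_{n+1}|x-x'|,\qquad
|Z_n(y+s\a_n)-Z_n(y)|\lesssim|s|/q_n .
\end{equation}
Moreover, for integers $0\le j\le\lambda_n$,
\begin{equation}\label{star}
S_{jq_n}\varphi(x)=z_n(x+j\a_n)-z_n(x)+O(1).
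\end{equation}
Indeed, the difference on the right is
$\sum_{i<q_n}\int_0^j\varphi(x+ip_n/q_n+\zeta\a_n)\,d\zeta$. The left side is its
Riemann sum at the points $\zeta=l+i/q_n$, $0\le l<j$. The error is bounded by
the variation of $\varphi$ on $q_n$ equally spaced arcs of length at most $1/q_n$.

\begin{enonce}{Proposition}
If $\varphi=g\circ R_\a-g$ with $g$ measurable, then $\sum V_n<\infty$, where
$$V_n=\iint\min\big(1,|Z_n(y)-Z_n(y')|\big)^2\,dy\,dy' .$$
\end{enonce}

\noindent{\sl Proof.} Let $M_n$ be a median of $Z_n$.

\smallskip\noindent{\sl Step 1: large values are rare.}
Let $x$ be a point of approximate continuity of $g$. Choose $\zeta$ uniformly in
$[0,1]$ and $j$ uniformly among the integers of $[0,\lambda_n)$. Put
$x'=x+\zeta\a_n$ and $x''=x'+j\a_n$. Each of these points is uniform on a short
arc with endpoint $x$. So with probability tending to $1$, both $g(x')$ and
$g(x'')$ are within $1$ of $g(x)$. In that case \eqref{star} and \eqref{lip}
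give $|z_n(x'')-z_n(x)|\le K_0$, where $K_0$ does not depend on $x$ or $n$.
The point $q_nx''$ is uniform on a segment that covers $\T$ at least once and at
most twice. Hence $|z_n(x)-M_n|\le K_0$ for large $n$.

On the fundamental domain, $|Z_n(Y_n)-z_n(x)|\lesssim1/q_n$. Thus, for some
constant $K>K_0$, almost surely only finitely many of the events
$E_n=\{|Z_n(Y_n)-M_n|>K\}$ occur. They are pairwise independent, so
$\sum|E_n|<\infty$.

\smallskip\noindent{\sl Step 2: without the large values, $g$ is in $L^2$.}
Write $Z_n=M_n+Z_n^0+Z_n^1$, where $Z_n^0=\max(-K,\min(K,Z_n-M_n))$. The
functions $Z_n^1$ and $z_n^1(x)=Z_n^1(q_nx)$ still satisfy \eqref{lip}. Put
$g^*=g-\sum z_n^1$. By Step 1 the sum is finite almost everywhere.

Let $I$ be an arc with $1/q_{n+1}<|I|\le1/q_n$. For $x,x'\in I$ and
$0\le i<q_{n+1}$, write
$$\Delta w=w(x+i\a)-w(x)-w(x'+i\a)+w(x').$$
We claim that $\Delta g^*=O(1)$. Let $i=jq_n+i'$ with $0\le i'<q_n$. By
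\eqref{star} and \eqref{lip},
$$\Delta(g-z_n)=S_{i'}\varphi(x)-S_{i'}\varphi(x')+O(1).$$
This is $O(1)$, because the arcs $I+l\a$, $l<q_n$, have bounded overlap. Next,
$|\Delta(z_n-z_n^1)|\le4K$. Finally \eqref{lip} gives
$|\Delta z_r^1|\lesssim q_{r+1}/q_n$ for $r<n$, and
$|\Delta z^1_r|\lesssim q_{n+1}/q_r$ for $r>n$. These bounds have a bounded sum,
which proves the claim.

Choose $M$ with $|\{|g^*|>M\}|<\epsilon_0/3$. The arcs $I+i\a$, $i<q_{n+1}$,
cover each point at most $3q_{n+1}|I|$ times. So on one of them $|g^*|\le M$
outside a set of measure $\epsilon_0|I|$. By the claim, $g^*$ is within $2M+O(1)$
of a constant on $I$, outside a set of the same measure. The John--Str\"omberg
theorem gives $g^*\in L^2$.

\smallskip\noindent{\sl Step 3: Bessel's inequality.}
The function $G^*=G-\sum Z_n^1(Y_n)$ differs from $g^*(x)$ by $O(\sum1/q_n)$ on
the fundamental domain. So $G^*\in L^2(Y)$. By \eqref{G},
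$$G^*(x,u+s)-G^*(x,u)=\Phi_s-\sum_n\big(Z_n^1(Y_n+s\a_n)-Z_n^1(Y_n)\big),$$
and the series converges uniformly by \eqref{lip}. The sets $\Z v_n$ meet only
at $0$. Comparing Fourier coefficients, we get
$$\widehat{G^*}(jv_n)=\gamma(jv_n)-\widehat{Z_n^1}(j)=\widehat{Z_n^0}(j),
\qquad j\ne0 .$$
Hence the variances of the $Z_n^0$ have a finite sum. Since $V_n$ is at most
twice this variance plus $2|E_n|$, the proposition follows. \carre

\medskip
We now make $Z_n$ explicit. We have $q_n\a_nZ_n''=(t_n)_*m$, so for $0<y<1$,
\begin{equation}\label{expl}
q_n\a_nZ_n(y)=\mathrm{const}+\rho(y)\int t_n\,dm+Q_+(y)+Q_-(y),
\end{equation}
where $Q_+(y)=\int(t_n-y)_+\,dm$ and $Q_-(y)=\int(y-1-t_n)_+\,dm$. Indeed, both
sides are continuous on $\T$ and have the same second derivative on $(0,1)$.
In particular
\begin{equation}\label{expl2}
Z_n(y)=\mathrm{const}\pm\frac{\lambda_n}{a_{n+1}}\,c_n(\psi)\rho(y)
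+O(A_n(\|y\|)).
\end{equation}
Thus $\min(1,c_n(\psi)^2)\lesssim V_n+w_n$, which proves the necessity in (b).

For (a), take the test function and call $Q$ the left side of \eqref{expl}.
Then $Q-Q_+$ is convex on $(0,1)$, and $Q_+$ vanishes on $[\frac12,1)$. For
$0<y<\frac12<y'<\frac23$ and $\frac56<y''<1$, convexity gives
$$0\le Q_+(y)\le|Q(y)-Q(y')|+4|Q(y'')-Q(y')| .$$
A symmetric bound holds for $Q_-$. Since
$A_n(y)=a_{n+1}(Q_+(y)+Q_-(1-y))$, integration gives $w_n\lesssim V_n$. So the
test function is not measurably trivial when $\sum w_n=\infty$.

\subsection{\sl Proof of Theorem \ref{meas}: sufficiency.}\label{suf}
Put $e_n=\int_0^{1/2}\nu(|t_n|>y)^2\,dy$.

\begin{enonce}{Lemma}
We have $\sum e_n\lesssim\sum w_n$. Moreover
$\sum|\gamma(\xi)|^2\lesssim\sum e_n$, where $\xi$ runs over the points of
$\Gamma$ outside the sets $\Z v_n$, $n\ge0$.
\end{enonce}

\noindent{\sl Proof.}
If $\tau_r>y$, then $a_{r+1}(|t_r|-y/2)\ge\frac16$. Hence
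$\nu(\tau_r>y)\le\min(1,6A_r(y/2))$, and
$\int_0^\infty\nu(\tau_r>y)^2dy\lesssim w_r$. By \eqref{dig}, there is $c>0$
such that $|t_n|>y$ implies $\tau_r>c\,2^{|n-r|/4}y$ for some $r$. Minkowski's
inequality gives $e_n^{1/2}\lesssim\sum_r2^{-|n-r|/8}w_r^{1/2}$, and Young's
inequality gives the first claim.

Let $\xi$ be as stated, with $\xi_1\neq0$. Choose $n\ge0$ with
$q_{n-1}/|\a_{n-1}|\le|\xi_1/\xi_2|\le q_n/|\a_n|$, and write
$\xi=iv_{n-1}+jv_n$. Then $ij\neq0$, and Cramer's rule gives
$|i|\le2q_n|\xi_2|$ and $|j|\le2|\a_{n-1}\xi_1|$. So $|ij|\le4|\xi_1\xi_2|$, and
it suffices to bound
$$\sum_{n\ge0}\ \sum_{i,j\ne0}\frac{|\widehat m(iq_{n-1}+jq_n)|^2}{i^2j^2}.$$
Since $m(\T)=0$,
$$\widehat m(iq_{n-1}+jq_n)=\int(e(-jt_n)-1)\,e(-it_{n-1})\,dm
+\int(e(-it_{n-1})-1)\,dm .$$
Let $m'$ be a complex measure with $|m'|\lesssim\nu$. The numbers
$\int(1-e(-jt_n))\,dm'/(2\pi ij)$ are Fourier coefficients of a function on
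$(-\frac12,\frac12)$ that is $O(\nu(|t_n|\ge|y|))$. The sum of their squared
moduli is therefore $\lesssim e_n$. Applied to both integrals, this bounds the
inner sum by a constant times $e_n+e_{n-1}$, where $e_{-1}=0$. \carre

\medskip
Suppose now that $\sum(w_n+c_n(\psi)^2)<\infty$. In \eqref{expl2}, separate the
part of the error term carried by $\{A_n(\|y\|)>1\}$. This writes $Z_n$ as the
sum of three terms:
\begin{itemize}
\item a constant $C_n$;
\item a function of mean zero and squared $L^2$ norm $\lesssim w_n+c_n(\psi)^2$;
\item a function carried by a set of measure at most $2w_n$.
\end{itemize}
By orthogonality and Borel--Cantelli, $\sum(Z_n(Y_n)-C_n)$ converges in measure.
Add to it the $L^2$ function whose coefficients are $\gamma(\xi)$ outside the
sets $\Z v_n$ and $0$ on them, and call the result $G$.

By \eqref{lip}, $G(x,u+1)-G(x,u)$ is in $L^2$, with Fourier coefficients
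$\gamma(\xi)(e(\xi_2)-1)$. So it equals $\Phi_1$. For almost every
$u\in(-1,0]$ this reads $G(x+\a,u)-G(x,u)=\varphi(x)$ for almost every $x$.
This completes (b). The last assertion of Theorem \ref{meas} follows from
\S\ref{soft}. \carre

\subsection{\sl Proof of Corollary \ref{cor}.}
Suppose that there is a gap over $\beta\notin\Z\a$. Then a smooth function
with values $0$ and $1$ on $\A$ gives $\varphi=\mathbf 1_{[0,\beta)}-\beta$. By a
classical remark, this is not a coboundary: for a transfer function $g$, $e(g)$
would be an eigenfunction of $R_\a$ with eigenvalue $e(-\beta)$. So \S\ref{soft}
applies. Next, $D_n^2\le e_n$ by Cauchy--Schwarz, so $\sum D_n^2=\infty$ implies
$\sum w_n=\infty$. This proves (a).

Part (b) follows from $w_n+c_n(\psi)^2\lesssim(a_{n+1}D_n)^2$. Part (c) follows
from (a), (b) and Theorem \ref{top}. \carre

\subsection{\sl Proof of Theorem \ref{ex}: the lengths of the gaps.}\label{len}
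The lengths will solve a Jacobi equation with a step coefficient. We make this
equation nearly critical on smaller and smaller arcs, so that a very small
source creates a comparatively large gap.

For sequences and matrices with integer indices, put
$$\|w\|_*=\sum_k(1+|k|)|w_k|,\qquad
\|B\|_*=\sup_l\sum_k(1+|k-l|)|B(k,l)| .$$
The matrix norm is submultiplicative and satisfies
$\|Bw\|_*\le\|B\|_*\|w\|_*$. For symmetric $B$ it dominates the norm on $\ell^2$.

Fix $\eta_0>0$ and put $\eta_n=2^{-n^2}\eta_0$. We construct nested closed arcs
$J_n=[k_n^-\a,k_n^+\a]$ and step functions $W_n$ on $\T$. The operator
$$(H_nw)_k=W_n(k\a)w_k-w_{k+1}-w_{k-1}$$
will be positive definite on $\ell^2(\Z)$, with a bounded inverse $\G_n$. For
all $k\in\Lambda_n=\{k:k\a\in J_n\}$ we will have
\begin{equation}\label{ind}
\G_n(k,k)\ge1/\eta_n,\qquad\|P_{n,k}\|_*\le C_0-2^{-n},
\end{equation}
where $P_{n,k}(j)=\G_n(k+j,k)/\G_n(k,k)$. We start with the constant
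$W_0=\sqrt{4+\eta_0^2}$, with $k_0^-=0$, $k_0^+=1$, and with a suitable $C_0$.

Assume that stage $n$ is built. For large $C$, the matrix $1-H_n/C$ is
tridiagonal, has nonnegative entries and has norm less than $1$. The Neumann
series shows that $\G_n$ has positive entries, which decay exponentially off the
diagonal. It also shows that the shifted column $\G_n(k+\cdot,k)$ converges in
$\|\cdot\|_*$ to a limit $F$ as $k\a$ tends to $k_n^-\a$ strictly from the right,
because $W_n$ is a step function. By \eqref{ind}, $\delta=1/F(0)\le\eta_n$. Put
$$\sigma=\tfrac12\min(\delta,\eta_{n+1}),\qquad d=\delta-\sigma\in(0,\eta_n),
\qquad W_{n+1}=W_n-d\,\mathbf 1_{J_{n+1}}.$$
Here $J_{n+1}$ is {\sl any} arc with distinct endpoints in $\Z\a$ that lies in
$(k_n^-\a,k_n^-\a+\epsilon)$, for $\epsilon$ small enough.

To check \eqref{ind}, let $\Pi$ be the restriction to $\Lambda_{n+1}$ and
$T=\Pi\G_n\Pi^*$. As $\epsilon\to0$, the elements of $\Lambda_{n+1}$ and their
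mutual distances tend to infinity. So $\|T-\delta^{-1}\|_*\to0$. Since
$d<\delta$, the norm of $d\,\G_n^{1/2}\Pi^*\Pi\G_n^{1/2}$ is then less than $1$.
Hence $H_{n+1}=H_n-d\,\Pi^*\Pi$ is positive definite and invertible. The
resolvent identity gives
\begin{equation}\label{res}
\G_{n+1}\Pi^*=\G_n\Pi^*(1-dT)^{-1},\qquad
\|(1-dT)^{-1}-\delta/\sigma\|_*\to0 .
\end{equation}
Thus $\G_{n+1}(k+\cdot,k)\to(\delta/\sigma)F$, uniformly for $k\in\Lambda_{n+1}$.
The diagonal entry tends to $1/\sigma\ge2/\eta_{n+1}$, and $P_{n+1,k}$ tends to
$\delta F$, whose norm is at most $C_0-2^{-n}$. This gives \eqref{ind} at stage
$n+1$. We also require that $\Lambda_{n+1}$ avoid $[-n,n]$ and that
$|J_{n+1}|<2^{-n}$. The arcs then shrink to a point $\beta_\infty\notin\Z\a$.

For $n\ge1$ and $k=k_n^\pm$, place at $k$ the source
$s_k=4^{-n}/\G_n(k,k)\le4^{-n}\eta_n$. Put $s_k=0$ at all other integers. Let
$\ell^{(n)}$ be the image under $\G_n$ of the sources of the stages $1,\dots,n$.
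Then
$$\ell^{(n+1)}-\ell^{(n)}=d\,\G_{n+1}\Pi^*\Pi\ell^{(n)}
+4^{-n-1}\sum_{k=k_{n+1}^\pm}P_{n+1,k}(\cdot-k).$$
The first term is nonnegative. By \eqref{res}, its norm $\|\cdot\|_*$ tends to
$0$ with $\epsilon$, and we make it less than $2^{-n-1}$. In the limit we obtain
a positive summable sequence
\begin{equation}\label{ell}
\ell=\ell'+\sum_{n\ge1}4^{-n}\sum_{k=k_n^\pm}P_{n,k}(\cdot-k),\qquad
\ell'\ge0,\quad\|\ell'\|_*\le1 .
\end{equation}
With $W=\lim W_n$, it satisfies
\begin{equation}\label{jac}
\frac{\ell_{k+1}+\ell_{k-1}}{\ell_k}=W(k\a)-\frac{s_k}{\ell_k},\qquad
0<\frac{s_k}{\ell_k}\le\eta_n\ \text{ for }k=k_n^\pm .
\end{equation}

\subsection{\sl The Hamiltonian.}
Perform Denjoy's construction with gaps $I_k$ over $k\a$, of lengths
proportional to $\ell_k$ and of total length $1$. Let $\A$ be the resulting
Cantor set. Let $f_0$ be the lifted circle homeomorphism of rotation number $\a$
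that maps each $I_k$ affinely onto $I_{k+1}$. It is bi-Lipschitz by \eqref{jac}.
The periodic function $f_0+f_0^{-1}-2\,\mathrm{Id}$ has mean zero, so it is the
derivative of a periodic function $V_0$.

On $I_k$, the function $V_0''+2$ equals the left side of \eqref{jac}. The gaps
have full measure. So $V_0''=W\circ h-2$ outside the gaps $I_{k_n^\pm}$, which we
call special. This function is locally constant there, except at the single
point $\theta_\infty=h^{-1}(\beta_\infty)$. Since $J_n$ is closed, $V_0''$ is
smaller on a special gap $I$ of stage $n$ than on either side of it. The two
differences lie in $(0,2\eta_{n-1}]$.

Fix a smooth cutoff $0\le\chi_0\le1$, equal to $1$ near $0$ and to $0$ beyond
$\frac12$. For each endpoint $\theta_0$ of each special gap $I$, with difference
$d_0$, add to $V_0$ on $I$ the function
$$\tfrac12d_0(\theta-\theta_0)^2\,\chi_0\big(|\theta-\theta_0|/|I|\big).$$
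The result $V$ is $C^1$, and it is smooth away from $\theta_\infty$. Since
$|I|\gtrsim4^{-n}$, the $j$th derivative of the added function is
$O_j(\eta_{n-1}4^{nj})$, which tends to $0$ as $n\to\infty$. So all derivatives
of $V$ have two-sided limits at $\theta_\infty$, and $V\in C^\infty$. Also
$|V''|\le C\eta_0$ with an absolute constant $C$, so we may take $V$ to be $C^2$
small. Finally $V\ge V_0$, while $V=V_0$ and $V'=V_0'$ on $\A$.

With $\chi$ as in \S\ref{soft}, take $H=-\chi(s)V(\theta-sr)$ for $0\le s\le1$.
The quantity $\theta-sr$ is constant along orbits during one period, so the
return map is the one in the statement. It preserves the set
$\{(\theta,\theta-f_0^{-1}(\theta)):\theta\in\A\}$ and acts on it by $f_0$. This
is an Aubry-Mather set with one hole and zero length.

To see that it is minimizing, let $w$ be a primitive of $\mathrm{Id}-f_0^{-1}$
on $\R$, and consider
$$\tfrac12(\theta'-\theta)^2+V_0(\theta)+w(\theta)-w(\theta').$$
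Its derivative in $\theta'$ is $f_0^{-1}(\theta')-\theta$, so it is minimal at
$\theta'=f_0(\theta)$. By the definition of $V_0$, the minimum does not depend on
$\theta$. Hence all orbits of $f_0$ minimize the action for $V_0$. Those in $\A$
also minimize it for $V$, since $V\ge V_0$ with equality on $\A$.

\subsection{\sl The choice of the arcs.}
It remains to use the freedom left in \S\ref{len}.

(i) For almost every $\beta$, the sequence $q_j\beta$ is equidistributed. So the
open set of $\beta$ with $\|q_j\beta\|>\frac14$ for at least $32^n$ indices $j$
is dense. Choose $k_n^-\a$ in it. For these indices, $D_j\gtrsim4^{-n}$ by
\eqref{ell}. Thus $\sum D_j^2\gtrsim2^n$ for every $n$, and
Corollary \ref{cor}(a) applies.

(ii) We use the subadditive quantities $|k|_1$ and $|k|_2$ of \eqref{norm}. We have
$$a_{j+1}\|q_jq_r\a\|\le a_{j+1}\min(q_j|\a_r|,q_r|\a_j|)\lesssim2^{-|j-r|/2}.$$
By \eqref{dig} applied to $\beta=q_r\a\ne0$, the left side is at least $\frac13$
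for some $j$. Hence $\frac13\le|q_r|_2\le|q_r|_1\lesssim1$. The same bound shows
that, for fixed $k$ and $p=1,2$,
$$|k+q_r|_p^p=|k|_p^p+|q_r|_p^p+o(1)\qquad(r\to\infty).$$

Obtain $k_n^-$ from $k_{n-1}^-$ by adding $4^n$ denominators with large and
rapidly increasing even indices. Obtain $k_n^+$ by adding one more. Since
$\a_r>0$ for even $r$, the arc $J_n$ is admissible. Moreover
$|k_n^-|_1\ge4^{n-1}$ and $|k_n^\pm|_2\lesssim2^n$.

By \eqref{norm} and \eqref{ell}, $\sum a_{j+1}D_j=\infty$. On the other hand,
Minkowski's inequality, \eqref{ind}, \eqref{ell} and $|k|_2\lesssim|k|$ give
$$\Big(\sum_j(a_{j+1}D_j)^2\Big)^{1/2}\lesssim\sum_k\ell_k|k|_2
\lesssim1+\sum_n4^{-n}(2^n+1)<\infty .$$
Theorem \ref{top} and Corollary \ref{cor}(b) give (ii). This proves
Theorem \ref{ex}. \carre

\begin{thebibliography}{99}
\bibitem{CM} J.-P. Conze, J. Marco, {\sl Remarks on step cocycles over
rotations, centralizers and coboundaries}, arXiv:1302.3075.
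\bibitem{F} B. Fayad, {\sl Continuous spectrum on laminations over Aubry-Mather
sets}, arXiv, April 2004.
\bibitem{FW} B. Fayad, A. Windsor, {\sl A dichotomy between discrete and
continuous spectrum for a class of special flows over rotations},
arXiv:math/0501203.
\bibitem{FLL} K. Fr\k{a}czek, M. Lema\'nczyk, E. Lesigne, {\sl Mild mixing
property for special flows under piecewise constant functions},
arXiv:math/0703752.
\bibitem{GP} M. Guenais, F. Parreau, {\sl Valeurs propres de transformations
li\'ees aux rotations irrationnelles et aux fonctions en escalier},
arXiv:math/0605250.
\bibitem{Ha} G. Hal\'asz, {\sl On Roth's method in the theory of irregularities
of point distributions}, Recent progress in analytic number theory, vol.~2,
Academic Press, 1981.
\bibitem{He} M. Herman, {\sl Sur les courbes invariantes par les
diff\'eomorphismes de l'anneau}, Ast\'erisque 103--104 (1983).
\bibitem{K} A. Kanigowski, {\sl Ratner's property for special flows over
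irrational rotations under functions of bounded variation}, arXiv:1302.3429.
\bibitem{MS} C. Moore, K. Schmidt, {\sl Coboundaries and homomorphisms for
non-singular actions and a problem of H. Helson}, Proc. London Math. Soc. 40
(1980), 443--475.
\bibitem{S} J.-O. Str\"omberg, {\sl Bounded mean oscillation with Orlicz norms
and duality of Hardy spaces}, Indiana Univ. Math. J. 28 (1979), 511--544.
\bibitem{W1} L. Wang, {\sl Nondifferentiability on irrational invariant graphs
of smooth area-preserving twist maps}, arXiv:2611.16294.
\bibitem{W2} L. Wang, {\sl Jacobi fields and Denjoy dynamics on Aubry--Mather
sets}, arXiv:2612.10294.
\bibitem{Y} L.-S. Young, {\sl Lyapunov exponents for some quasi-periodic
cocycles}, Ergodic Theory Dynam. Systems 17 (1997), 483--504.
\end{thebibliography}

\end{document}
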